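# Continuity of the Robust Kullback–Leibler Divergence and Universal Hypothesis Testing on Polish Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The robust Kullback–Leibler divergence (KLD) is the smallest KLD from a distribution to a set of nominal distributions. Yang and Chen proved that it is weakly continuous when the set is a Lévy ball around a continuous distribution on the real line, and used this to extend Hoeffding's universal test. This paper treats every closed convex set of distributions on every Polish space. We give an exact formula for the modulus of continuity of the robust KLD in the Prokhorov metric, and a necessary and sufficient condition for weak continuity. For a Lévy ball on the line whose center has a bounded density, the modulus in the Lévy metric is $N\epsilon\log(1/\epsilon)+O(\epsilon)$ for an explicit integer $N$. Continuity is also established for Lévy balls in $\mathbb R^p$ and for Prokhorov balls around Gaussian measures on Banach spaces. Finally, we characterize the closed convex null hypotheses for which thresholding the empirical robust KLD is optimal among all tests. They include every Lévy ball on the line, whatever its center.

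## I. Introduction

The Kullback–Leibler divergence (KLD) governs the exponential decay of error probabilities in hypothesis testing. In universal hypothesis testing the null hypothesis is given and the alternative is unknown. On a finite alphabet, Hoeffding [2] showed that thresholding the KLD of the empirical distribution gives the best type II error exponent against all alternatives at once.

On a continuous alphabet the KLD is only lower semicontinuous, and Hoeffding's statistic is infinite. Zeitouni and Gutman [3] dealt with this by smoothing the decision regions. Yang and Chen [1] enlarged the null hypothesis instead. Their main theorem says that the KLD to a Lévy ball around a continuous distribution on $\mathbb R$ is weakly continuous in its first argument. From it they deduced that the corresponding test is optimal among tests with a fixed open rejection region.

That theorem gives no rate, and it concerns one kind of ball in one dimension. Continuity is also known for mean constraints on bounded sets [4], [5]. Ram and Ramdas [6] prove lower semicontinuity for weakly compact sets and for several kinds of balls. Winter [7] and Lami and Shirokov [8] study general convex sets, but in the trace norm, whose classical counterpart is total variation. Empirical distributions do not converge in that norm. Other smoothings of the KLD are compared in [9]. We know of no earlier characterization of weak continuity.

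This paper gives such a characterization for all closed convex sets on all Polish spaces, together with the exact modulus of continuity. For Lévy balls it yields the theorem of [1] with a converse, a sharp rate, and an extension to every dimension. We then determine exactly when the robust Hoeffding test is optimal. Continuity turns out to be sufficient for this but not necessary.

Section II collects definitions. Section III states the continuity theorems. Section IV treats universal hypothesis testing, and Section V concludes. The continuity theorems are proved in the appendices.

## II. Preliminaries

### A. The KL divergence

Let $(\mathcal X,d)$ be a complete separable metric space and $\mathcal P$ the set of its Borel probability distributions. We write $P[f]=\int f\,dP$, $\Delta_x$ for the point mass at $x$, $d_{TV}$ for the total variation distance, and $h$ for the binary entropy. Logarithms are natural.

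The KLD $D(\mu\|P)$ equals $\mu[\log(d\mu/dP)]$ if $\mu\ll P$, and $\infty$ otherwise. It satisfies [10]
$$D(\mu\|P)=\sup_\phi\{\mu[\phi]-\log P[e^\phi]\},\qquad \log P[e^\phi]=\sup_\mu\{\mu[\phi]-D(\mu\|P)\},\tag{1}$$
where $\phi$ is bounded and measurable.

Throughout, $\mathcal C\subseteq\mathcal P$ is **nonempty, convex and weakly closed**, and the robust KLD is
$$R(\mu):=D(\mu\|\mathcal C)=\inf_{P\in\mathcal C}D(\mu\|P).$$

### B. Weak convergence and the Lévy and Prokhorov metrics

Let $A^r=\{x:d(x,A)<r\}$. The Prokhorov metric
$$\pi(\mu,\nu)=\inf\{\epsilon:\mu(A)\le\nu(A^\epsilon)+\epsilon\text{ for all Borel }A\}$$
metrizes weak convergence. By Strassen's theorem [11, Sec. 11.6], $\pi(\mu,\nu)<\epsilon$ if and only if there is a coupling $X\sim\mu$, $Y\sim\nu$ with $\Pr\{d(X,Y)\ge\epsilon\}<\epsilon$.

On $\mathbb R^p$ we use the maximum norm, write $P(x)$ for the distribution function of $P$, and put $F(x)=P_0(x)$. With $\mathbf 1=(1,\dots,1)$, the Lévy ball of radius $\delta$ around $P_0$ is
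$$B_L(P_0,\delta)=\{P:F(x-\delta\mathbf 1)-\delta\le P(x)\le F(x+\delta\mathbf 1)+\delta\text{ for all }x\}.$$
On the line this is the closed ball of the Lévy metric $d_L$, and $d_L\le\pi$. The Prokhorov ball is $B_\pi(P_0,\delta)=\{P:\pi(P,P_0)\le\delta\}$. Both balls are closed and convex. We always take $0<\delta<1$.

### C. Universal hypothesis testing

Given i.i.d. observations $X_1,\dots,X_n$ with empirical distribution $\hat\mu_n$, we test whether their law lies in $\mathcal C$ or equals an unknown $P'$. A detector is a sequence of measurable maps $\varphi_n:\mathcal X^n\to[0,1]$, giving the probability of rejecting $\mathcal C$. Its error exponents are
$$J^P(\varphi)=\liminf_n-\tfrac1n\log P^n[\varphi_n],\qquad I^{P'}(\varphi)=\liminf_n-\tfrac1n\log P'^n[1-\varphi_n].$$
As in [1], the goal is to maximize $I^{P'}$ subject to $J^{\mathcal C}:=\inf_{P\in\mathcal C}J^P\ge\eta$.

## III. Robust KLD

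### A. Continuity for an arbitrary convex set

Define
$$\sigma(f)=\sup_{P\in\mathcal C}P[f],\qquad v(A)=\sigma(1_A),\qquad \ell(x)=R(\Delta_x)=-\log v(\{x\}),\qquad M=\sup_xe^{\ell(x)}.$$
Let $\mathcal G$ be the set of functions $g:\mathcal X\to[0,1]$ with maximum $1$ and finite support $\{g>0\}$. Put $g^r(x)=\max\{g(y):d(x,y)<r\}$. For $M<\infty$ and nonempty closed $K\subseteq\mathcal X$, set
$$H_K(r)=\sup_{g\in\mathcal G,\ \{g>0\}\subseteq K}\log\frac{\sigma(g^r)}{\sigma(g)},\qquad H=H_{\mathcal X},\qquad V(\epsilon)=\inf_{0<t\le1}\log\frac{1+(M-1)t}{t^\epsilon}.$$
Explicitly, $V(\epsilon)=h(\epsilon)+\epsilon\log(M-1)$ for $\epsilon<1-1/M$, and $V(\epsilon)=\log M$ otherwise. This Fano-type function also appears in continuity bounds for the relative entropy with a fixed second argument [12].

Call $(\mu,\nu)$ *$(r,\epsilon)$-close* if some coupling satisfies $\Pr\{d(X,Y)\ge r\}\le\epsilon$. Let $\omega(r,\epsilon)$ be the supremum of $R(\nu)-R(\mu)$ over such pairs.

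**Theorem III.1.**

1) *The robust KLD $R$ is finite and weakly continuous on $\mathcal P$ if and only if $M<\infty$ and $\lim_{r\to0}H_K(r)=0$ for every compact $K$. If $M=\infty$, then $R$ is infinite on a dense set.*

2) *If $M<\infty$, then $\sup R=\log M$, and for all $r>0$ and $0\le\epsilon<1$,*
$$\omega(r,\epsilon)=\sup_{g\in\mathcal G}\ \inf_{0<t\le1}\ \log\frac{\sigma(g^r\vee t)}{t^\epsilon\,\sigma(g)}.\tag{2}$$
*In particular, $\omega(r,0)=H(r)$ and*
$$\max\{H(r),V(\epsilon)\}\le\omega(r,\epsilon)\le H(r)+V(\epsilon).\tag{3}$$
*For $0<\epsilon<1$, the modulus of continuity $\sup\{|R(\mu)-R(\nu)|:\pi(\mu,\nu)<\epsilon\}$ equals $\omega(\epsilon,\epsilon)$.*

The proof is in Appendix A. Its main steps are the following.

1. $R$ obeys Jensen's inequality and is almost concave (Lemmas A.1 and A.2).
2. At finitely supported distributions, $R$ has a dual representation over $\mathcal G$, and such distributions suffice for upper bounds (Lemmas A.3 and A.4).
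3. Inserting the dual function into a coupling bounds $\omega$ from above (Lemma A.5).
4. A minimax argument produces pairs that approach this bound (Lemma A.6).

Intuitively, a weak perturbation moves most of the mass a short distance and a little of the mass arbitrarily far. The second effect costs at most $V(\epsilon)$, which tends to zero whenever $M<\infty$. Only the first effect, measured by $H$, can then destroy continuity.

### B. Lévy and Prokhorov balls

On the line, $B_L(P_0,\delta)$ consists of the distribution functions lying between
$$L(x)=\max\{0,F(x-\delta)-\delta\}\quad\text{and}\quad U(x)=\min\{1,F(x+\delta)+\delta\}.$$
A finite set $A=\{x_1<\dots<x_k\}$ has gaps $(x_i,x_{i+1})$, $0\le i\le k$, where $x_0=-\infty$ and $x_{k+1}=\infty$. Put
$$q_i=L(x_{i+1}-)-U(x_i),\qquad\text{with }U(x_0):=0,\quad L(x_{k+1}-):=1.$$
Call a gap *forced* if $q_i>0$. Every member of the ball gives such a gap mass at least $q_i$. Count $2$ for each bounded forced gap and $1$ for each unbounded forced gap. Let $N=N(P_0,\delta)$ be the largest total over all nonempty finite $A$. Finally, let
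$$\omega_L(\epsilon)=\sup\{|R(\mu)-R(\nu)|:d_L(\mu,\nu)<\epsilon\}.$$

**Theorem III.2.** *Let $P_0$ be any distribution on $\mathbb R$ and $\mathcal C=B_L(P_0,\delta)$. Then $M=1/\delta$ and $1\le N\le1/\delta$, and the following hold.*

1) *$R$ is weakly continuous if and only if $L$ and $U$ are continuous. Moreover,*
$$H(r)=\log\sup_{x\le y}\frac{U((y+r)-)-L(x-r)}{U(y)-L(x-)}.\tag{4}$$

2) *For all $\mu,\nu$, we have $|R(\mu)-R(\nu)|\le V\big(N\sup_x|\mu(x)-\nu(x)|\big)$.*

3) *For all $\epsilon>0$,*
$$H(\epsilon)\le\omega_L(\epsilon)\le H(\epsilon)+V(N\epsilon),$$
*and $\omega_L(\epsilon)\ge N\epsilon\log(1/\epsilon)-O(\epsilon)$ as $\epsilon\to0$. If $P_0$ has a bounded density, then*
$$\omega_L(\epsilon)=N\epsilon\log(1/\epsilon)+O(\epsilon).$$

*The implied constants depend only on $P_0$ and $\delta$.*

Thus $\omega_L$ is determined within a factor $2+o(1)$ for every center. Part 2 holds even when $R$ is not weakly continuous.

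**Theorem III.3.**

1) *Let $\mathcal C=B_L(P_0,\delta)$ on $\mathbb R^p$ and $w(r)=\sup_x\{F(x+r\mathbf 1)-F(x)\}$. Then $M\le1/\delta$ and $H(r)\le\log(1+w(r)/\delta)$. If $F$ is continuous, then $R$ is weakly continuous. For $\delta\le1/2$ the converse also holds.*

2) *Let $\mathcal C=B_\pi(P_0,\delta)$ on a Polish space. Then $R$ is weakly continuous if and only if the map*
$$A\mapsto\min\big\{1,\ P_0\{x:d(x,A)\le\delta\}+\delta\big\}\tag{5}$$
*is continuous on nonempty compact sets in the Hausdorff metric. This holds if $\mathcal X$ is a finite-dimensional normed space and $P_0$ has a density. It also holds if $\mathcal X$ is a separable Banach space and $P_0$ is absolutely continuous with respect to a Gaussian measure with full support.*

Both theorems are proved in Appendix B.

### C. Discussions

Theorem III.1 explains the negative examples in [1]. Let $P_0$ have no atoms. For a KLD ball, $M=\infty$. For a total variation ball, $v(A)=\delta$ for every nonempty finite $A$. If $K$ is compact with $P_0(K)>1-\delta$, some finite $A\subseteq K$ has $A^r\supseteq K$ and hence $v(A^r)=1$. So $H_K(r)\ge\log(1/\delta)$ for every $r$.

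For Prokhorov balls a continuous distribution function is not enough. Let $P_0$ be uniform on the unit circle of the Euclidean plane, and let $P\in B_\pi(P_0,\delta)$ be uniform on the concentric circle of radius $1+\delta$. Every nonempty finite subset of the outer circle has $v=\delta$. Samples from $P$ therefore give $R(\hat\mu_n)\ge\log(1/\delta)$ for all $n$, although $R(P)=0$.

## IV. Robust Universal Hypothesis Testing

### A. Review of earlier approaches

Hoeffding's test has been extended to general alphabets by refining partitions [13] and by smoothing decision regions [3]. Optimality properties of empirical likelihood have been studied under moment constraints [14] and under distribution function constraints [15]. Kernel tests attain the optimal exponent at a fixed level [16].

Our question concerns the unmodified detector
$$\Lambda^\eta:\quad\text{reject }\mathcal C\text{ if and only if }R(\hat\mu_n)\ge\eta.$$
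Up to the treatment of ties, this is the detector of [1]. There it is analyzed for Lévy balls with continuous centers. It is compared only with detectors whose rejection region is an open set of distributions that does not depend on $n$.

### B. Optimality of the robust Hoeffding test

Let $I^*(\eta,P')=\inf\{D(\mu\|P'):R(\mu)<\eta\}$.

**Theorem IV.1.**

1) *For all $\eta>0$, $P'\in\mathcal P$ and $n\ge1$,*
$$P'^n\{R(\hat\mu_n)<\eta\}\le e^{-nI^*(\eta,P')}.$$
*Every detector $\varphi$ with $J^{\mathcal C}(\varphi)\ge\eta$ satisfies $I^{P'}(\varphi)\le I^*(\eta,P')$.*

2) *Let $P\in\mathcal C$. Then $J^P(\Lambda^\eta)\ge\eta$ for all $\eta>0$ if and only if*

   (a) *$R(\hat\mu_n)\to0$ in probability under $P$, and*

   (b) *$P[e^{\lambda\ell}]<\infty$ for every $0<\lambda<1$.*

*Consequently, $\Lambda^\eta$ meets the constraint and is optimal among all detectors, for every $\eta$ and every alternative, if and only if (a) and (b) hold for every $P\in\mathcal C$.*

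Part 1 uses classical arguments, namely Csiszár's conditioning argument [17] and a change of measure. The new content is part 2. Step 3 of its proof follows the standard approximation method for large deviations of U-statistics [18].

*Proof.* **1)** Suppose the acceptance event has positive probability. Let $\mathbb Q$ be $P'^n$ conditioned on it, and let $\mu=\mathbb E_{\mathbb Q}\hat\mu_n$, which is the common marginal of $\mathbb Q$. Lemma A.1 gives $R(\mu)<\eta$. Hence
$$-\log P'^n\{R(\hat\mu_n)<\eta\}=D(\mathbb Q\|P'^n)\ge nD(\mu\|P')\ge nI^*(\eta,P').$$

For the converse, suppose $D(\mu\|Q)<\zeta$. The law of large numbers for $\log(d\mu/dQ)$ gives
$$\mu^n[\psi_n]\le e^{n\zeta}Q^n[\psi_n]+o(1)\qquad\text{whenever }0\le\psi_n\le1.$$
Let $R(\mu)<\eta$, and choose $P\in\mathcal C$ with $D(\mu\|P)<\eta$. Taking $Q=P$, $\zeta<\eta$ and $\psi_n=\varphi_n$ shows that $\mu^n[\varphi_n]\to0$. Taking $Q=P'$ and $\psi_n=1-\varphi_n$ then gives $I^{P'}(\varphi)\le D(\mu\|P')$.

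**2) Necessity.** Condition (a) is immediate. By Lemma A.2,
$$nR(\hat\mu_n)\ge\ell(X_1)-nh(1/n)\ge\ell(X_1)-1-\log n.$$
Taking $\eta=1$ gives $P\{\ell\ge s\}\le e^{-s+o(s)}$ as $s\to\infty$, and (b) follows.

**Sufficiency.** Fix $\lambda,\gamma\in(0,1)$. By (b) there are $c<\infty$ and a Borel set $S\subseteq\{\ell\le c\}$ with $P(S)>0$ and $\int_{S^c}e^{\lambda\ell}dP\le\gamma$. Put $Q=P(\cdot\,|S)$. By Lemma A.1, $R\le c$ on distributions concentrated on $S$.

For a finitely supported measure $\alpha$, define
$$\Gamma(\alpha)=\inf\{s>0:\alpha\le s\tilde P\text{ for some }\tilde P\in\mathcal C\}.$$
This functional is sublinear, and it is universally measurable for the reason given in Lemma A.1. Also $\Gamma(\alpha)\le e^c\alpha(S)$ when $\alpha$ is supported in $S$.

*Step 1.* For $\tilde P\in\mathcal C$ we have $\hat\mu_k|_S\le\tilde P+(\hat\mu_k-\tilde P)^+|_S$. Pinsker's inequality therefore gives
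$$\Gamma(\hat\mu_k|_S)\le1+e^c\min\{1,\sqrt{R(\hat\mu_k)/2}\}.$$
By (a), the bounded sequence $u_k=\mathbb E_P\Gamma(\hat\mu_k|_S)$ satisfies $\limsup u_k\le1$.

*Step 2.* We claim that, for some $m$,
$$\mathbb E_\mu R(\hat\mu_m)\le D(\mu\|P)+\gamma\qquad\text{for every }\mu\text{ concentrated on }S.\tag{6}$$
Assume $D(\mu\|P)<\infty$. Choose $\theta\in(0,1)$ with $\theta c+h(\theta)\le\gamma/2$, and let $\mu'=(1-\theta)\mu+\theta Q$. Then $f=d\mu'/dP\ge\theta$ on $S$. Since $D(Q\|P)=-\log P(S)\le D(\mu\|P)$, convexity gives $D(\mu'\|P)\le D(\mu\|P)$.

Replace each sample point, with probability $\theta$, by a draw from $Q$. Lemma A.2 and the concavity of $h$ give
$$\mathbb E_\mu R(\hat\mu_m)\le\mathbb E_{\mu'}R(\hat\mu_m)+\gamma/2.$$
Now sample from $\mu'$ and put $\alpha=m^{-1}\sum_i\Delta_{X_i}/f(X_i)$. If $\alpha\le s\tilde P$, then $d\hat\mu_m/d\tilde P\le sf$ at the sample points. Thus
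$$R(\hat\mu_m)\le\hat\mu_m[\log f]+\log\Gamma(\alpha)\le\hat\mu_m[\log f]+\Gamma(\alpha)-1.$$
The first term has mean $D(\mu'\|P)$.

To bound the second, retain each $X_i$ independently with probability $\theta/f(X_i)$. Given the sample, $\alpha$ is the mean of $(\theta m)^{-1}\sum_{\text{retained}}\Delta_{X_i}$. Each index contributes a retained point according to the subprobability measure $\theta P|_S$. So the retained points are distributed as the points in $S$ of a $P$-sample of independent size $B\sim\mathrm{Bin}(m,\theta)$. By convexity of $\Gamma$,
$$\mathbb E\,\Gamma(\alpha)\le\mathbb E[Bu_B]/(\theta m).$$
The right side does not depend on $\mu$. By Step 1 it is at most $1+\gamma/2$ for large $m$. This proves (6).

*Step 3.* Let $a_n=\mathbb E_P[e^{\lambda nR(\hat\mu_n)};\,X_1,\dots,X_n\in S]$, with $a_0=1$. We show that $a_n\le Ce^{4\gamma n}$ for a constant $C$.

Put $\phi(x_1,\dots,x_m)=R(m^{-1}\sum_i\Delta_{x_i})\in[0,c]$ on $S^m$. For $n\ge m$, let $\mathbb U_n\phi$ be its average over $m$-tuples of observations with distinct indices. By convexity, $R(\hat\mu_n)\le\mathbb U_n\phi$.

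Choose $\tau$ with $\tau\gamma\ge c+1$ and $\lambda(1+1/\tau)\le1$. Step functions are dense in $L^1(Q^m)$. Hence there are a finite partition $\mathcal A$ of $S$ and a function $\psi:S^m\to[0,c]$, constant on products of cells, such that $\rho=|\phi-\psi|$ satisfies $Q^m[e^{\tau m\rho}]\le2$.

With $k=\lfloor n/m\rfloor$, the statistic $\mathbb U_n\rho$ is an average over permutations of means of $k$ independent copies of $\rho$ [19]. Jensen's and Markov's inequalities give
$$Q^n\{\mathbb U_n\rho>\gamma\}\le2^ke^{-\tau mk\gamma}\le e^{-c(n-m)}.$$
This event contributes at most $e^{cm}$ to $a_n$.

Let $\bar\mu=\sum_{A\in\mathcal A}\hat\mu_n(A)P(\cdot\,|A)$. Comparing sampling with and without replacement gives $\mathbb U_n\psi\le\bar\mu^m[\psi]+cm^2/n$. By (1),
$$\bar\mu^m[\rho]\le\frac{mD(\bar\mu\|Q)+\log2}{\tau m}\le\frac{D(\bar\mu\|P)}{\tau}+\gamma.$$
Combining these bounds with (6), on $\{\mathbb U_n\rho\le\gamma\}$ we obtain
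$$\lambda R(\hat\mu_n)\le D(\bar\mu\|P)+3\gamma+cm^2/n.$$
There are at most $(n+1)^{|\mathcal A|}$ types on $\mathcal A$, and each has probability at most $e^{-nD(\bar\mu\|P)}$. Therefore $a_n\le e^{cm}+(n+1)^{|\mathcal A|}e^{3\gamma n+cm^2}$, as required.

*Step 4.* Suppose that $j$ observations fall in $S$, with empirical distribution $\hat\nu$. By convexity,
$$nR(\hat\mu_n)\le jR(\hat\nu)+\sum_{X_i\notin S}\ell(X_i).$$
It follows that
$$\mathbb E_Pe^{\lambda nR(\hat\mu_n)}\le\sum_{j=0}^n\binom nja_j\gamma^{n-j}\le C(e^{4\gamma}+\gamma)^n.$$
Markov's inequality gives $J^P(\Lambda^\eta)\ge\lambda\eta-\log(e^{4\gamma}+\gamma)$. Let $\gamma\to0$ and $\lambda\to1$. ∎

The theorem has the following consequences.

- Whenever $R$ is finite and weakly continuous, $\Lambda^\eta$ is optimal among all detectors. Indeed, $\ell$ is bounded by Theorem III.1, and $\hat\mu_n\to P$ weakly almost surely.
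- For Lévy balls on the line, $\Lambda^\eta$ is optimal for **every** center $P_0$. Here (b) holds because $M=1/\delta$, and (a) follows from Theorem III.2(2) and the Glivenko–Cantelli theorem. This removes both the continuity hypothesis and the restriction on competing detectors in [1].
- On a countable alphabet with $\mathcal C=\{P_0\}$, Hoeffding's test is optimal for all $\eta$ if and only if $\sum_xP_0(\{x\})^s<\infty$ for every $s>0$. This is condition (b). It makes the entropy finite, so (a) follows from the law of large numbers and the lower semicontinuity of entropy.

## V. Conclusion

For a closed convex set of distributions on a Polish space, weak continuity of the robust KLD is decided by how much the upper expectation of a finitely supported function grows when the function is spread over a small radius. The same quantities give the exact modulus in the Prokhorov metric. For Lévy balls on the line we found the leading term of the modulus in the Lévy metric when the center has a bounded density; for other centers our bounds differ by a factor of at most $2+o(1)$. The robust Hoeffding test is optimal exactly when its statistic is consistent under the null hypothesis and single observations satisfy an exponential moment condition.

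## Appendix A. Proof of Theorem III.1

**Lemma A.1.** *$R$ is universally measurable, and every random distribution $\xi$ satisfies $R(\mathbb E\xi)\le\mathbb ER(\xi)$. In particular, $R$ is convex and $R(\mu)\le\mu[\ell]$, so $\sup R=\log M$.*

*Proof.* The infimum of a Borel function over one variable of a product of Polish spaces is universally measurable, and it admits universally measurable $\gamma$-minimizers for each $\gamma>0$ [20, Props. 7.47 and 7.50]. Choose $P_\xi\in\mathcal C$ with $D(\xi\|P_\xi)\le R(\xi)+\gamma$. The mean $\mathbb EP_\xi$ cannot be separated from $\mathcal C$ by a bounded continuous function, so it lies in $\mathcal C$. By (1) and Jensen's inequality, $D(\mathbb E\xi\|\mathbb EP_\xi)\le\mathbb ED(\xi\|P_\xi)$. Let $\gamma\to0$. ∎

The next lemma is the argument of Winter [7].

**Lemma A.2.** *Let $\mu=(1-\epsilon)\kappa+\epsilon\alpha$ and $\nu=(1-\epsilon)\kappa+\epsilon\beta$, with $\kappa,\alpha,\beta\in\mathcal P$. Then*
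$$R(\mu)\ge(1-\epsilon)R(\kappa)+\epsilon R(\alpha)-h(\epsilon),\qquad R(\nu)\le R(\mu)+\epsilon R(\beta)+h(\epsilon).$$
*If $M<\infty$, then any two distributions with $d_{TV}(\mu,\nu)=\epsilon$ satisfy $|R(\mu)-R(\nu)|\le\epsilon\log M+h(\epsilon)$.*

*Proof.* If $\mu\ll P$, then $d\mu/dP$ dominates both $(1-\epsilon)\,d\kappa/dP$ and $\epsilon\,d\alpha/dP$. Hence
$$D(\mu\|P)\ge(1-\epsilon)D(\kappa\|P)+\epsilon D(\alpha\|P)-h(\epsilon).$$
This gives the first inequality, and convexity of $R$ gives the second. Any pair at total variation distance $\epsilon$ has a decomposition of this form. ∎

The following duality is a finite-dimensional case of the duality between reverse information projections and e-variables [21].

**Lemma A.3.** *For bounded Borel $f\ge0$ with $\sigma(f)>0$,*
$$\mu[\log f]\le R(\mu)+\log\sigma(f).\tag{7}$$
*If $\inf f>0$, then $\log\sigma(f)=\sup_\mu\{\mu[\log f]-R(\mu)\}$. If $M<\infty$ and $\nu$ has finite support, then $R(\nu)=\nu[\log g]-\log\sigma(g)$ for some $g\in\mathcal G$ with the same support as $\nu$.*

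*Proof.* The first two statements follow from (1); for (7), apply (1) to $\log(f+t)$ and let $t\downarrow0$.

For the third, let $T$ be the closure of the set of vectors $(P\{x\})_{x\in\operatorname{supp}\nu}$, $P\in\mathcal C$. It is compact and convex, and it contains a strictly positive vector. Let $p^*$ maximize $\sum_x\nu\{x\}\log p_x$ on $T$. Put $g(x)=\nu\{x\}/p^*_x$ on the support and $g=0$ elsewhere. Then $R(\nu)=\nu[\log g]$. The first-order condition at $p^*$ gives $\sigma(g)=1$. Rescale $g$ to have maximum $1$. ∎

**Lemma A.4.** *Let $M<\infty$ and let $\nu$ be concentrated on $K$. There are distributions $\nu_k$ with finite support in $K$ such that $\nu_k\to\nu$ weakly and $\liminf R(\nu_k)\ge R(\nu)$. On the line, their distribution functions can be made to converge uniformly.*

*Proof.* Let $\hat\nu_n$ be the empirical distributions of a sample from $\nu$. Almost surely they are supported in $K$ and converge in the stated senses. By Lemma A.1 and Fatou's lemma for the bounded function $R$,
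$$\mathbb E\limsup_nR(\hat\nu_n)\ge\limsup_n\mathbb ER(\hat\nu_n)\ge R(\nu).$$
Choose a suitable sample path and pass to a subsequence. ∎

Let $\Phi_K(r,\epsilon)$ be the right side of (2) with $g$ restricted to have support in $K$.

**Lemma A.5.** *Let $M<\infty$. If $(\mu,\nu)$ is $(r,\epsilon)$-close and $\nu$ is concentrated on $K$, then*
$$R(\nu)-R(\mu)\le\Phi_K(r,\epsilon)\le H_K(r)+V(\epsilon).$$

*Proof.* First let $\nu$ have finite support, and take $g$ from Lemma A.3. For the coupling $(X,Y)$ and $0<t\le1$,
$$\log g(Y)\le\log(g^r\vee t)(X)+1_{\{d(X,Y)\ge r\}}\log(1/t).$$
Take expectations and use (7). This gives
$$R(\nu)+\log\sigma(g)\le R(\mu)+\log\sigma(g^r\vee t)-\epsilon\log t,$$
which is the first inequality.

For general $\nu$, take $\nu_k$ from Lemma A.4. By Strassen's theorem and gluing of couplings, there are $Y_k\sim\nu_k$ with $d(Y_k,Y)\to0$ in probability. Then $\limsup_k\Pr\{d(X,Y_k)\ge r\}\le\epsilon$. Replacing $X$ by $Y_k$ on an event of vanishing probability gives $\mu_k$ such that $(\mu_k,\nu_k)$ is $(r,\epsilon)$-close and $d_{TV}(\mu_k,\mu)\to0$. By Lemma A.2, $R(\mu_k)\to R(\mu)$, and the first inequality passes to the limit.

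For the second inequality, use $g^r\vee t\le t+(1-t)g^r$ and $\sigma(g)\ge1/M$:
$$\frac{\sigma(g^r\vee t)}{\sigma(g)}\le tM+(1-t)e^{H_K(r)}\le e^{H_K(r)}\big(1+(M-1)t\big).\qquad∎$$

For $g\in\mathcal G$, let $T_g$ be a Borel map with $d(x,T_gx)<r$ and $g(T_gx)=g^r(x)$. It exists because $g$ has finite support.

**Lemma A.6.** *Let $M<\infty$. Then $\omega(r,\epsilon)\ge\Phi_{\mathcal X}(r,\epsilon)$. Moreover, $H_K(r)$ is the supremum of $R(\nu)-R(\mu)$ over $(r,0)$-close pairs with $\nu$ concentrated on $K$.*

*Proof.* Fix $g\in\mathcal G$ and $b,\gamma>0$. Put
$$c=\inf_{0<t\le1}\log\frac{\sigma(g^r\vee t)}{t^\epsilon},\qquad\phi=\log(g^r\vee e^{-b}),\qquad\Psi(\mu,s)=\mu[\phi\vee s]-\epsilon s-R(\mu),$$
where $s\in[-b,0]$. By Lemma A.3, $\sup_\mu\Psi(\mu,s)\ge c$ for each $s$. The function $\Psi$ is concave in $\mu$, and convex and continuous in $s$ on a compact interval. Fan's minimax theorem [22] therefore gives $\sup_\mu\min_s\Psi=\min_s\sup_\mu\Psi$. So some $\mu$ satisfies $\Psi(\mu,s)\ge c-\gamma$ for all $s$.

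Let $X\sim\mu$. Using additional randomization, choose $s\in[-b,0]$ and an event $B$ of probability $\epsilon$ with
$$\{\phi(X)<s\}\subseteq B\subseteq\{\phi(X)\le s\}.$$
On $B$, let $Y$ be a point where $g=1$. Off $B$, let $Y=T_gX$. If $\nu$ is the law of $Y$, then $(\mu,\nu)$ is $(r,\epsilon)$-close, and
$$\nu[\log(g\vee e^{-b})]=\mathbb E[\phi(X);B^c]=\mu[\phi\vee s]-\epsilon s\ge R(\mu)+c-\gamma.$$
By (7), $R(\nu)-R(\mu)\ge c-\gamma-\log(\sigma(g)+e^{-b})$. Let $b\to\infty$ and $\gamma\to0$ to get the first statement.

For the second, let $g$ be supported in $K$, and let $P\in\mathcal C$ satisfy $P[g^r]>0$. Put $d\mu=g^r\,dP/P[g^r]$, and let $\nu$ be the image of $\mu$ under $T_g$. Then $\nu$ is concentrated on $K$, and
$$R(\mu)\le\mu[\log g^r]-\log P[g^r],\qquad R(\nu)\ge\mu[\log g^r]-\log\sigma(g).$$
Taking suprema over $P$ and $g$ gives one inequality. Lemma A.5 gives the other. ∎

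*Proof of Theorem III.1.* **Part 2.** Lemmas A.5 and A.6 give (2), the identity $\omega(r,0)=H(r)$, and the upper bound in (3). Clearly $\omega(r,\epsilon)\ge\omega(r,0)$. For $g=1_{\{x\}}$,
$$\sigma(g^r\vee t)/\sigma(g)\ge1+(e^{\ell(x)}-1)t\ge\frac{e^{\ell(x)}}M\big(1+(M-1)t\big).$$
Letting $e^{\ell(x)}\to M$ gives $\omega(r,\epsilon)\ge V(\epsilon)$.

Pairs with $\pi<\epsilon$ are $(\epsilon,\epsilon)$-close. Conversely, an $(\epsilon,\epsilon)$-close pair has $\pi<\epsilon$ after an arbitrarily small change of $\mu$ in total variation. Lemma A.2 then gives the statement on the Prokhorov modulus.

**Part 1.** If $M=\infty$, choose $x_k$ with $\ell(x_k)\ge4^k$, and put $\alpha=\sum_{k\ge1}2^{-k}\Delta_{x_k}$. By Lemma A.2, $R(\alpha)\ge2^k-\log2$ for all $k$. Hence $R((1-\epsilon)\mu+\epsilon\alpha)=\infty$ for every $\mu$ and every $\epsilon\in(0,1)$.

Suppose $M<\infty$ and $R$ is continuous. For compact $K$, the distributions concentrated on $K$ form a compact set. So $|R(\nu)-R(\mu)|\to0$ uniformly over such $\nu$ as $\pi(\mu,\nu)\to0$. By Lemma A.6, $H_K(r)\to0$.

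Conversely, suppose the conditions hold and $\mu_n\to\mu$. Fix $\gamma\in(0,1/4)$. By tightness, some compact $K$ has mass at least $1-\gamma$ under $\mu$ and under all $\mu_n$. Let $(\alpha,\beta)$ be $(\mu,\mu_n)$ or $(\mu_n,\mu)$, and put $\beta'=\beta(\cdot\,|K)$. For fixed $r$ and large $n$, the pair $(\alpha,\beta')$ is $(r,2\gamma)$-close. Lemmas A.2 and A.5 give
$$\limsup_n|R(\mu_n)-R(\mu)|\le H_K(r)+V(2\gamma)+\gamma\log M+h(\gamma).$$
Let $r\to0$ and then $\gamma\to0$. ∎

## Appendix B. Proofs of Theorems III.2 and III.3

We use the layer formula
$$\sigma(g)=\int_0^1v(\{g>s\})\,ds\qquad(g\in\mathcal G),\tag{8}$$
which is familiar from the theory of capacities in robust testing [23]. The inequality "$\le$" holds for every $\mathcal C$ and every Borel $g$ with values in $[0,1]$.

**Lemma B.1.** *Let $M<\infty$. If $R$ is continuous, then $v$ is Hausdorff continuous on nonempty compact sets. If (8) holds, the converse is true, and*
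$$H_K(r)=\log\sup\{v(A^r)/v(A):A\subseteq K\text{ finite and nonempty}\}.$$

*Proof.* Let compact sets $A,B\subseteq K$ be at Hausdorff distance less than $r/2$. Some finite $A'\subseteq A$ satisfies $B\subseteq(A')^r$. Hence $v(B)\le e^{H_K(r)}v(A)$, and symmetrically. A convergent sequence of compact sets lies in one compact $K$, so Theorem III.1 gives the first claim.

The formula for $H_K$ follows from (8) and $\{g^r>s\}=\{g>s\}^r$.

Now suppose $H_K(r)\not\to0$ for some compact $K$. Since $v\ge1/M$ on nonempty sets, there are $\gamma>0$, $r_n\to0$ and finite $A_n\subseteq K$ with $v(A_n^{r_n})>v(A_n)+\gamma$. By inner regularity, there are compact $B_n$ with $A_n\subseteq B_n\subseteq A_n^{r_n}$ and $v(B_n)>v(A_n)+\gamma$. Along a subsequence, $A_n$ and $B_n$ have the same Hausdorff limit. So $v$ is not continuous. ∎

*Proof of Theorem III.2.* We use the standard description of a band of distribution functions by a random interval. For $0<u<1$, let
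$$I(u)=\big[\inf\{x:U(x)\ge u\},\ \inf\{x:L(x)\ge u\}\big]\cap\mathbb R.$$
The quantile function of every $P\in\mathcal C$ takes its value at $u$ in $I(u)$. Conversely, if $Y(u)\in I(u)$ is measurable, then its law under uniform $u$ lies in $\mathcal C$. Choosing $Y(u)$ to maximize $g$ on $I(u)$ proves (8).

For an interval or a finite set $A$, the same argument shows that $v(A)$ is the measure of $\{u:I(u)\cap A\neq\emptyset\}$. This gives
$$v([x,y])=U(y)-L(x-),\qquad v(\{x_1,\dots,x_k\})=1-\sum_iq_i^+.\tag{9}$$
We have $v(\{x\})\ge\delta$, with limit $\delta$ as $x\to\infty$. So $M=1/\delta$.

If a bounded gap of a finite set is not forced, deleting its right endpoint does not lower the count that defines $N$. So it suffices to consider sets whose bounded gaps are all forced. For these, $\sum_iv(\{x_i\})=v(A)\le1$. Moreover, $v(\{x\})\ge2\delta$ when $L(x-)>0$ and $U(x)<1$, which holds if both gaps adjacent to $x$ are forced. Hence $N\le1/\delta$. A single point far to the right shows that $N\ge1$.

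**1)** Split a finite set $A$ at its bounded forced gaps, and let $J_j$ be the convex hulls of the pieces. By (9), $v(A)=\sum_jv(J_j)$, while $v(A^r)\le\sum_jv(J_j^r)$. Conversely, every compact interval $J$ has a finite subset $A$ with $A^r=J^r$. By Lemma B.1,
$$H(r)=\log\sup_Jv(J^r)/v(J),$$
which is (4).

If $L$ and $U$ are continuous, they are uniformly continuous, and so $H(r)\to0$. If either has a jump, then $R(\Delta_x)=-\log(U(x)-L(x-))$ is discontinuous in $x$.

**2)** Let $\epsilon=\sup_x|\mu(x)-\nu(x)|$. By Lemma A.4 and the continuity of $V$, we may assume that $\nu$ has finite support. Take $g$ from Lemma A.3, and put $A_s=\{g>s\}$ for $0\le s<1$.

Let $\tilde A_s\supseteq A_s$ be the complement of the union of the forced gaps of $A_s$. A forced gap of a set lies in a forced gap of each of its nonempty subsets, so the sets $\tilde A_s$ are nested. Each $P\in\mathcal C$ gives a forced gap mass at least $q_i$, so $v(\tilde A_s)=v(A_s)$ by (9). Therefore $\tilde g=\int_0^11_{\tilde A_s}ds$ satisfies $\tilde g\ge g$ and $\sigma(\tilde g)\le\sigma(g)$.

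By the definition of $N$, we have $\nu(\tilde A_s)\le\mu(\tilde A_s)+N\epsilon$. Also $\log(\tilde g\vee t)=\log t+\int_t^11_{\tilde A_s}\,ds/s$. Together with (7), these give
$$\nu[\log g]\le\mu[\log(\tilde g\vee t)]-N\epsilon\log t\le R(\mu)+\log\big(t+(1-t)\sigma(g)\big)-N\epsilon\log t.$$
Subtract $\log\sigma(g)$, use $\sigma(g)\ge1/M$, and minimize over $t$. This gives $R(\nu)-R(\mu)\le V(N\epsilon)$. The roles of $\mu$ and $\nu$ can be exchanged.

**3)** Let $d_L(\mu,\nu)<\epsilon'<\epsilon$. Define the distribution function
$$\kappa(x)=\operatorname{median}\{\mu(x-\epsilon'),\ \nu(x),\ \mu(x+\epsilon')\}.$$
The quantile coupling of $\mu$ and $\kappa$ moves points by at most $\epsilon'$, and $\sup_x|\kappa(x)-\nu(x)|\le\epsilon'$. Lemma A.5 and part 2 give the upper bound. Every $(\epsilon,0)$-close pair has $d_L\le\pi<\epsilon$, so Lemma A.6 gives $\omega_L(\epsilon)\ge H(\epsilon)$.

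For the other lower bound, take $A$ attaining $N$ with all bounded gaps forced. Let $P^*$ be the law of a selection $Y(u)\in I(u)$ that lies in $A$ whenever possible. It gives mass $v(\{x_i\})\ge\delta$ to each $x_i$ and mass $q_i$ to each forced gap. Put $\nu=P^*(\cdot\,|A)$. By (7), $R(\nu)\ge-\log v(A)$.

Form $\mu$ from $\nu$ by moving mass $\epsilon'<\epsilon$ from each finite endpoint of each forced gap into that gap, spread there in proportion to $P^*$. This is possible for small $\epsilon$. The distribution functions differ by at most $\epsilon'$, and the total mass moved is $N\epsilon'$. Thus
$$R(\mu)\le D(\mu\|P^*)=-\log v(A)+N\epsilon'\log\epsilon'+O(\epsilon').$$
Let $\epsilon'\uparrow\epsilon$.

Finally, a bounded density gives $H(\epsilon)=O(\epsilon)$ by (4), and $V(N\epsilon)=N\epsilon\log(1/\epsilon)+O(\epsilon)$. ∎

*Proof of Theorem III.3.* **1)** The ball contains $(1-\delta)P_0+\delta\Delta_x$ for every $x$, so $M\le1/\delta$.

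Let $P\in\mathcal C$, let $\tilde P$ be its image under $T_g$, and write $w=w(r)$. Then $\tilde P[g]=P[g^r]$ and
$$F(x-\delta\mathbf 1)-\delta-w\le\tilde P(x)\le F(x+\delta\mathbf 1)+\delta+w.$$
Hence $(\delta\tilde P+wP_0)/(\delta+w)\in\mathcal C$. This gives $P[g^r]\le(1+w/\delta)\sigma(g)$, which is the bound on $H$. If $F$ is continuous, its marginals are continuous and $w(r)\to0$. Theorem III.1 then gives continuity.

Conversely, let $\delta\le1/2$ and let $F$ be discontinuous. Then some marginal, say $F_1$, has an atom. Since $\delta\le1-\delta$, one of the boundaries $L_1,U_1$ of the Lévy ball around $F_1$ has a jump.

The first marginals of members of $\mathcal C$ lie in that one-dimensional ball, and every member $P_1$ of it occurs. To see this, use Sklar's theorem [24] to write $F=C(F_1,\dots,F_p)$, where the copula $C$ is nondecreasing and $1$-Lipschitz in each variable. Then $C(P_1,F_2,\dots,F_p)\in\mathcal C$. Consequently,
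$$v\{x_1\le t\}=U_1(t),\qquad v\{x_1\ge t\}=1-L_1(t-).$$
If $U_1$ jumps at $t$, choose a compact $A\subseteq\{x_1\le t\}$ with $v(A)>U_1(t-)$. Every translate of $A$ in the negative first coordinate direction has $v\le U_1(t-)$. By Lemma B.1, $R$ is not continuous. A jump of $L_1$ is treated symmetrically.

**2)** For compact $A$, the definition of $\pi$ bounds $v(A)$ above by (5). Equality is attained by moving each point within distance $\delta$ of $A$ to a nearest point of $A$, and moving up to $\delta$ further mass into $A$. In particular, $M\le1/\delta$.

For $g\in\mathcal G$ and $Z\sim P_0$, let $\xi=\max\{g(y):d(y,Z)\le\delta\}$. On an event of probability $\delta$ on which $\xi$ takes its lowest values, move $Z$ to a point where $g=1$. Otherwise move it to a point within distance $\delta$ that attains $\xi$. The resulting law lies in $\mathcal C$ and attains $v(\{g>s\})$ for all $s$ at once. Thus (8) holds, and Lemma B.1 gives the criterion.

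By dominated convergence, (5) is continuous provided that $T=\{x:d(x,A)=\delta\}$ is $P_0$-null for every compact $A$. In both stated cases, $P_0$ is absolutely continuous with respect to a $\sigma$-finite measure $\rho$ whose null sets are preserved under translation by a dense linear subspace. In the Gaussian case this is the Cameron–Martin theorem [25].

Let $\{e_j\}$ be a countable dense subset of that subspace, and define the Borel sets
$$T_j=\{z\in T:d(z+te_j,A)<\delta\text{ for all }0<t\le1\}.$$
If $z\in T$ has nearest point $a\in A$, then $z\in T_j$ whenever $\|z+e_j-a\|<\delta$, by convexity of the norm. Hence $T=\bigcup_jT_j$. The translates $T_j+te_j$, $0\le t\le1$, are pairwise disjoint. If $\rho(T_j)>0$, all of them would have positive measure, contradicting $\sigma$-finiteness. So $\rho(T)=0$. ∎
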